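# Logarithmic Penalties For Quantum Preconditioning Of Balanced Graph Bi-Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how large a soft penalty must be to enforce balance in the bi-partitioning of a complete graph with independent $U[0,2]$ weights. Ramesh, Sundar, Dupont and Bernal Neira use this penalty to build a quantum preconditioner and prove that a coefficient $\rho>n/4$ is exact. We prove that $\rho=O(\log n)$ is exact with high probability. The failure probability is at most $\exp(-c\rho^2/\log n)$ for $\rho\ge C\log n$, and at least $\exp(-C\rho^2)$ for $1\le\rho\le cn$. In particular, no constant penalty is exact with probability tending to one. The main ingredient is a proof of the pseudogap scaling predicted for the Sherrington–Kirkpatrick ground state: with uniform couplings, the $k$th smallest local field has order $\sqrt k$.

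## 1. Introduction

Quantum optimization methods usually replace a hard constraint by a quadratic penalty. If its coefficient is too small, the ground state of the cost Hamiltonian is infeasible. If it is too large, the objective occupies only a small part of the available energy range [4, 5, 6].

This choice arises in quantum preconditioning [2], where correlations from the Quantum Approximate Optimization Algorithm (QAOA) [3] define a new objective for a classical solver. Ramesh et al. [1] extended that method to balanced graph bi-partitioning. Their main theorem gives the sharp worst-case penalty threshold $n/4$ for weights in $[0,2]$. They show that the same value is needed for a probability-one guarantee under uniform random weights. Yet their enumeration for $n\le20$ finds a median critical penalty near $0.35$, and they leave the average case unproved.

In this work, we prove an average-case theorem for the same model. Allowing a failure probability of $n^{-a}$, for any fixed $a$, lowers the penalty from $n/4$ to $O(\log n)$. A penalty of order $\sqrt{\log n}$ is necessary for that guarantee.

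Section 2 covers earlier work, and Section 3 reduces the question to one about local fields. The theorems appear in Section 4, followed by their limitations in Section 5 and a summary in Section 6. Appendices A and B contain the proofs.

## 2. Background

### 2.1. Exact penalties

Standard penalty bounds compare the penalty with the largest possible cost of moving one vertex [4], as does the threshold in [1]. Alessandroni et al. [5] study smaller, instance-dependent penalties. Kužel et al. [6] characterize exact penalties for cardinality constraints through the optimal values at other cardinalities, and show that computing the smallest one is NP-hard. Rusnáková et al. [7] learn bisection penalties from data. We know of no earlier polylogarithmic guarantee for the random model considered here.

### 2.2. Local fields in spin glasses

After centering the weights, the objective is a Sherrington–Kirkpatrick (SK) Hamiltonian. The cost of moving a vertex is then its *local field*. Thouless, Anderson and Palmer [8] and Palmer and Pond [9] predicted that the density of ground-state local fields vanishes linearly at zero. This *pseudogap* is supported by stability arguments, replica calculations and simulations [10, 11].

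The nearest rigorous results concern the support of the Parisi measure [12, 13, 14], expected numbers of local optima [15, 16], and marginal stability in spherical models [17]. To our knowledge, the order of the small ground-state fields had not been proved.

### 2.3. Contributions

We make three contributions. First, we reduce the sufficient penalty from linear to logarithmic, with a bound on the failure probability. Second, we prove a lower bound on that probability whose exponent matches up to a factor $\log n$. Third, we establish the pseudogap scaling down to the smallest local field.

## 3. Methods

### 3.1. Problem Definition

Let $(V,E)$ be the complete graph on an even number $n$ of vertices, with independent weights $w_{ij}\sim U[0,2]$. For $\mathbf z\in\{-1,+1\}^n$, set

$$H(\mathbf z)=\frac12\sum_{i<j}w_{ij}(1-z_iz_j),\qquad M(\mathbf z)=\sum_i z_i,\qquad \mathcal C_\rho=H+\rho M^2 .$$

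The constrained problem minimizes $H$ subject to $M=0$. Its solution $\mathbf z^\star$ is almost surely unique up to sign.

We call $\rho$ *exact* if every minimizer of $\mathcal C_\rho$ is balanced. Increasing $\rho$ preserves exactness. Let $\rho^\star$ be the infimum of the nonnegative exact penalties, and let $P_{\rm fail}(\rho)$ be the probability that $\rho$ is not exact.

Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences, and $n$ exceeds an absolute constant.

### 3.2. Quantum Preconditioning

In [1], QAOA is run with the cost Hamiltonian $\hat{\mathcal C}_\rho$ obtained by replacing each $z_i$ with the Pauli operator $\hat Z_i$. The output state $\psi$ defines

$$\mathsf Z_{ij}=\delta_{ij}-\langle\psi|\hat Z_i\hat Z_j|\psi\rangle .$$

The preconditioned problem minimizes $\frac12\mathbf z^\top\mathsf Z\mathbf z$ subject to $M=0$. In the ideal infinite-depth limit, $\psi$ is a ground state. Exactness of $\rho$ ensures that this state encodes $\mathbf z^\star$.

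### 3.3. Penalty parameter analysis

Put $J_{ij}=w_{ij}-1$ and $f(\mathbf z)=\sum_{i<j}J_{ij}z_iz_j$. Then

$$\mathcal C_\rho=\text{const}+(\rho-\tfrac14)M^2-\tfrac12 f. \tag{3.1}$$

For fixed $\mathbf z$, the array $g_{ij}=J_{ij}z_iz_j$ has the uniform law $\mathbb P$ on $\Omega=[-1,1]^E$. We also view $g$ as a symmetric matrix with zero diagonal. For $S\subseteq V$, define

$$h_i=\sum_j g_{ij},\qquad h(S)=\sum_{i\in S}h_i,\qquad g(S)=\sum_{\{i,j\}\subseteq S}g_{ij},$$

$$\kappa(S)=\sum_{i\in S,\,j\notin S}g_{ij}=h(S)-2g(S).$$

The $h_i$ are the local fields. Flipping the spins in $S$ lowers $f$ by $2\kappa(S)$. Thus $\mathbf z$ maximizes $f$ exactly when $g$ lies in

$$K=\{g\in\Omega:\ \kappa(S)\ge0\text{ for all }S\}.$$

Suppose $M(\mathbf z)=m\ge2$, and let $A=\{i:z_i=1\}$. Then $\mathbf z$ maximizes $f$ subject to $M=m$ exactly when $g$ lies in

$$K^A=\{g\in\Omega:\ \kappa(S)\ge0\text{ whenever }|S\cap A|=|S\setminus A|\}\supseteq K.$$

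Maximizers are almost surely unique, up to sign in the unconstrained case. By symmetry,

$$\mathbb P(K)=2^{1-n},\qquad \mathbb P(K^A)=\binom n{|A|}^{-1}. \tag{3.2}$$

Write $Q=\mathbb P(\cdot\mid K)$ and $Q^A=\mathbb P(\cdot\mid K^A)$. Up to relabeling, these are the laws of $g$ at the respective maximizers.

If $\mathbf z$ minimizes $\mathcal C_\rho$, then $g\in K^A$. By (3.1), flipping $i\in A$ changes $\mathcal C_\rho$ by $h_i-(4\rho-1)(m-1)$, which must be nonnegative. Fix sets $A_m$ of size $(n+m)/2$. The symmetry $\mathbf z\mapsto-\mathbf z$, a union bound and (3.2) give

$$P_{\rm fail}(\rho)\le\sum_{m=2,4,\dots,n}Q^{A_m}\Big(\min_{i\in A_m}h_i\ge(4\rho-1)(m-1)\Big). \tag{3.3}$$

The average field has order $\sqrt n$, so averaging shows only that $\rho=O(\sqrt n)$ suffices. A logarithmic bound requires control of the smallest fields.

## 4. Results

### 4.1. Scaling of the penalty with problem size

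Appendix B proves our main result.

**Theorem 4.1 (Logarithmic exactness threshold).** *There are absolute constants $c,C>0$ such that, for all sufficiently large even $n$,*

$$P_{\rm fail}(\rho)\le\exp\!\Big(-\frac{c\rho^2}{\log n}\Big)\qquad\text{for }\rho\ge C\log n, \tag{4.1}$$

$$P_{\rm fail}(\rho)\ge\exp(-C\rho^2)\qquad\text{for }1\le\rho\le cn. \tag{4.2}$$

It follows that $\mathbb E\rho^\star=O(\log n)$. For each fixed $a>0$, the least penalty with failure probability at most $n^{-a}$ is both $\Omega(\sqrt{\log n})$ and $O(\log n)$. Every fixed penalty fails with probability bounded away from zero as $n\to\infty$.

### 4.2. Distribution of the small local fields

The upper bound rests on the following result, proved in Appendix A.

**Theorem 4.2 (Pseudogap).** *Let $h_{(1)}\le\dots\le h_{(n)}$ be the local fields at the unconstrained maximizer of $f$. For $1\le k\le cn$,*

$$Q\big(h_{(k)}>C\sqrt k\big)\le e^{-k},\qquad Q\big(h_{(k)}<c\sqrt k\big)\le2e^{-ck}.$$

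In the usual normalization $h_i/\sqrt n$, the fraction of fields below a small value $x\gg n^{-1/2}$ therefore has order $x^2$. This is the integrated form of the predicted linear density.

### 4.3. Exact recovery by the preconditioned problem

**Corollary 4.3 (Exact recovery).** *Let $\rho\ge C\log n$. With probability at least $1-\exp(-c\rho^2/\log n)$, every state with weight greater than $1/2$ on the ground space of $\hat{\mathcal C}_\rho$ gives a preconditioned problem whose only minimizers are $\pm\mathbf z^\star$.*

This includes the infinite-depth preconditioner of [1].

## 5. Discussion

The threshold $n/4$ pays for the most expensive possible vertex move. On a random instance, a single cheap move toward balance rules out an unbalanced minimizer. Theorem 4.2 supplies such moves at the unconstrained optimum. Appendix B transfers them to every fixed imbalance. The factor $\log n$ in (4.1) comes from summing the squared gaps between consecutive ordered fields.

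Our results strengthen the theoretical guarantee of [1]. They do not establish the solver speedups observed there at shallow depth. The factor $\log n$ between the two exponents also remains. In particular, we do not decide whether the median of $\rho^\star$ stays bounded.

**Practical guidance.** The couplings of $\hat{\mathcal C}_\rho$ are $2\rho-w_{ij}/2$. A logarithmic penalty keeps the objective at relative size $1/\log n$, compared with $1/n$ under the worst-case rule. Our constants are not optimized, so this is guidance on scaling and does not replace tuning at $n\le40$.

## 6. Conclusions

For the random bi-partitioning model of [1], a logarithmic penalty is exact with high probability and a constant penalty is not. The improvement over the linear threshold comes from the small local fields of the SK ground state, whose order we have determined.

## Appendix A. Local field analysis and proofs

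We compare volumes of subsets of $K$ by deforming the couplings. Write

$$\tau_e=1-g_e^2,\qquad N(t)=|\{i:h_i\le t\}|,\qquad K_u=K\cap\{\min_i h_i\ge u\}.$$

Note that $K_0=K$. Let $\mathcal G$ be the event that

- $\sum_{j\ne i}\tau_{ij}\ge0.65n$ for every $i$, and
- the zero-diagonal matrices $(g_{ij})$ and $(\tau_{ij}-2/3)$ have operator norm at most $B\sqrt n$.

A symmetric matrix with independent centered entries in $[-1,1]$ has norm $O(\sqrt n)$ except with exponentially small probability [24, §4.4]. With Hoeffding's inequality, this gives $\mathbb P(\mathcal G^c)\le e^{-c_0n}$ for suitable constants $B,c_0$. The event $\mathcal G$ is invariant under relabeling and under $g_{ij}\mapsto g_{ij}z_iz_j$. The same bound therefore holds under $Q$ and $Q^A$.

**Lemma A.1 (Deformation).** *Let $\theta:\Omega\to\mathbb R^E$ be $\frac14$-Lipschitz with $|\theta_e|\le\frac18$. Then $\Phi(g)_e=g_e+\theta_e(g)\tau_e$ maps $\Omega$ injectively into itself, and almost everywhere*

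$$\log\det\nabla\Phi\ge\sum_e(\tau_e\partial_e\theta_e-2\theta_eg_e)-8|\theta|^2-2\|\nabla\theta\|_F^2. \tag{A.1}$$

We combine this with a counting principle. Suppose $F$ is covered by sets $F_\omega$, each mapped into $F'$ by such a deformation with log-Jacobian at least $a$. If each point lies in at most $\ell$ of the images, the change-of-variables formula gives

$$\mathbb P(F)\le\ell e^{-a}\,\mathbb P(F'). \tag{A.2}$$

**Lemma A.2 (Few small fields).** *There is a constant $D$ such that the events $R_v=\{N(t)\le Dt^2\text{ for all }t\ge v\}$ satisfy*

$$\mathbb P(K_u\setminus R_v)\le e^{-v^2}\mathbb P(K_u)\qquad(u\ge0,\ v\ge1).$$

A deformation that decreases no cut $\kappa(S)$ also decreases no field, so it preserves $K_u$ and $R_v$. This holds whenever $\theta\ge0$. On $K_u\cap R_u$ we have $N(t)\le Dt^2$ for all $t\ge0$.

Call $S$ *light* if $1\le|S|\le n/2$ and $\kappa(S)<h(S)/2$. The last condition is equivalent to $g(S)>h(S)/4$.

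**Lemma A.3 (Light sets have small fields).** *There is a constant $L\ge9B$ such that, for every $u\ge1$,*

$$\mathbb P\big(K_u\cap R_u\cap\mathcal G\cap\{h(S)>L|S|^{3/2}\text{ for some light }S\}\big)\le\tfrac18\mathbb P(K_u).$$

**Proposition A.4 (No gap).** *For $0\le u\le\sqrt n$, we have $Q(K_u)\le Ce^{-cu^2}$.*

Lemma A.2 is a rigorous form of the stability heuristic in [9, 10]. Its random-subset step follows the idea of the discrepancy bound of Bollobás and Scott [18]. We prove these statements in order and then deduce Theorem 4.2.

*Proof of Lemma A.1.* Since $|\theta_e|\tau_e\le1-|g_e|$, the image lies in $\Omega$. The matrix

$$\Xi=\nabla\Phi-I=\operatorname{diag}(\tau)\nabla\theta-2\operatorname{diag}(\theta_eg_e)$$

has norm at most $1/2$. Hence $\Phi-\mathrm{id}$ is a contraction and $\Phi$ is injective. For $j\ge2$ we have $|\operatorname{tr}\Xi^j|\le2^{2-j}\|\Xi\|_F^2$. The logarithmic series then gives $\log\det(I+\Xi)\ge\operatorname{tr}\Xi-\|\Xi\|_F^2$, which implies (A.1). ∎

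*Proof of Lemma A.2.* If $R_v$ fails, some $t\in\{2v,4v,\dots\}$ has $N(t)\ge Dt^2/4$. For the largest such $t$, the event $R_t$ holds. Put $k=\lceil Dt^2/4\rceil$. For large $D$, it suffices to prove

$$\mathbb P(K_u\cap R_t\cap\{N(t)\ge k\})\le2e^{-k}\mathbb P(K_u) \tag{A.3}$$

and sum over $t$. On this event, choose a set $T$ of $k$ vertices with fields at most $t$. Since all cuts are nonnegative,

$$g(S)\le t|S|/2\qquad(S\subseteq T). \tag{A.4}$$

*Case 1: $\sum_{e\subseteq T}g_e^2\le k^2/8$.* Take $\theta_e=\eta(1+g_e)$ inside $T$ and zero elsewhere, with $\eta=1/340$. For large $D$, the log-Jacobian is at least

$$\eta\Big(\binom k2-tk-\frac{3k^2}8\Big)-17\eta^2k^2\ge\frac{\eta k^2}{20}.$$

The image lies in $K_u\cap R_t$, and its fields on $T$ are at most $t+2\eta k\le k$. An image point thus arises from at most $(Dk^2)^k\le(4k^3)^k$ sets $T$. By (A.2), this case contributes at most $e^{-k}\mathbb P(K_u)$ for large $D$.

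*Case 2: $\sum_{e\subseteq T}g_e^2>k^2/8$.* We first show that $\Delta=\max_{S\subseteq T}(-g(S))$ is large. Let $\beta=1280^2$ and $\alpha=\beta t^2/k$, so that $\alpha\le1/2$ for large $D$. Form $W\subseteq T$ by keeping each vertex independently with probability $\alpha$, and put $X_i=\sum_{j\in W}g_{ij}$. Expectations in this case are over $W$.

At least $k/8$ vertices $i\in T$ satisfy $\sum_{j\in T}g_{ij}^2\ge k/8$. For these, $X_i$ has standard deviation $\sigma_i\ge320t$ and fourth central moment at most $3\sigma_i^4+\sigma_i^2\le4\sigma_i^4$. Hölder's inequality gives

$$\mathbb E|X_i|\ge\tfrac12\mathbb E|X_i-\mathbb EX_i|\ge\sigma_i/4.$$

Hence $\sum_{i\in T}\mathbb E|X_i|\ge10tk$.

By independent rounding, (A.4) extends to $\sum_{i<j}g_{ij}x_ix_j\le\frac t2\sum_ix_i$ for $x\in[0,1]^T$. Take $x=(\mathbf 1_W+\alpha\mathbf 1_U)/2$, where $U=\{i\in T:X_i>0\}$. This gives

$$g(W)+\alpha^2g(U)+\frac\alpha2\sum_{i\in T}(|X_i|+X_i)\le t(|W|+\alpha k).$$

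Now $\mathbb Eg(W)=\alpha^2g(T)$ and $\mathbb E\sum_{i\in T}X_i=2\alpha g(T)$. Taking expectations yields $5tk-3\alpha\Delta\le2tk$. Some $S\subseteq T$ therefore has $g(S)\le-k^2/(\beta t)$.

Take $\theta_e=\eta=1/(4\beta t)$ inside this $S$ and zero elsewhere. The log-Jacobian is at least

$$\frac{2\eta k^2}{\beta t}-4\eta^2k^2=\frac{k^2}{4\beta^2t^2}\ge\frac{Dk}{16\beta^2}.$$

The image lies in $K_u\cap R_t$, with fields on $T$ at most $t+\eta k\le Dt$. Since $N(Dt)\le4D^2k$ there, an image point arises from at most $(8eD^2)^k$ pairs $(T,S)$. For large $D$, this case also contributes at most $e^{-k}\mathbb P(K_u)$. This proves (A.3). ∎

*Proof of Lemma A.3.* Let $S$ be light, with $|S|=k$. If $k>n/20$, then on $\mathcal G$,

$$h(S)<4g(S)\le2Bk\sqrt n\le9Bk^{3/2}.$$

So assume $k\le n/20$ and $y<h(S)\le2y$, where $y=xk^{3/2}$ and $x\in\{L,2L,4L,\dots\}$. Lightness gives $y<4g(S)\le2k^2$. Put $\eta=y/(128k^2)$. Take $\theta_e=-\eta$ inside $S$, $\theta_e=4\eta k/n$ between $S$ and its complement, and zero elsewhere.

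We claim that no cut decreases. Suppose a cut splits $S$ into two parts, the smaller of size $p$. The edges inside $S$ lose at most $\eta pk$. Choose $p$ disjoint pairs $\{i,j\}\subseteq S$ separated by the cut. For each $l\notin S$, one of the edges $il,jl$ crosses it. On $\mathcal G$,

$$\sum_{l\notin S}\min(\tau_{il},\tau_{jl})\ge\sum_{l\notin S}(\tau_{il}+\tau_{jl}-1)\ge0.3n-k\ge n/4.$$

Each pair thus gains at least $\eta k$. This proves the claim, so the image lies in $K_u\cap R_u$.

Using $\kappa(S)<2g(S)$ and $|\theta|^2\le2\eta^2k^2$, the log-Jacobian is at least

$$2\eta g(S)-\frac{8\eta k}{n}\kappa(S)-16\eta^2k^2\ge\frac{\eta y}4-16\eta^2k^2=\frac{x^2k}{1024}.$$

At the image, $h(S)\le2y+4\eta k^2\le3y$, and

$$\sum_ie^{-h_i/\sqrt k}=\int_0^\infty N(t)e^{-t/\sqrt k}\frac{dt}{\sqrt k}\le2Dk.$$

The number of $k$-sets with $h(S)\le3y$ is therefore at most $e^{3y/\sqrt k}(2Dk)^k/k!\le e^{3xk}(2eD)^k$. For large $L$, (A.2) bounds the contribution of $(k,x)$ by $e^{-xk}\mathbb P(K_u)$. These contributions sum to at most $\mathbb P(K_u)/8$. ∎

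*Proof of Proposition A.4.* We lower one field below $u$ while protecting all light sets, at a bounded cost in volume. There are many choices of the field to lower, and this forces $K_u$ to be small.

Choose large constants $\Lambda,\Lambda',u_0$, in that order. Suppose $u_0\le u\le\sqrt n$ and $Q(K_u)\ge8e^{-c_0n}$. With $\varepsilon=\Lambda'/u\le u/2$, we will show that

$$\mathbb P(K_u)\le\tfrac12\mathbb P(K_{u-2\varepsilon}). \tag{A.5}$$

*Step 1: choice of scale.* Let $F$ be the part of $K_u\cap R_u\cap\mathcal G$ where all light sets satisfy $h(S)\le L|S|^{3/2}$. Lemmas A.2 and A.3 give $\mathbb P(F)\ge\mathbb P(K_u)/2$.

On $F$, let $k_*$ be the least size of a nonempty set with $h(S)\le L|S|^{3/2}$. It exists because $h(V)\le Bn^{3/2}$. Partition $F$ into events $F_t$ according to the power of two $t$ with $t\le\sqrt{k_*}<2t$. On $F_t$,

$$\frac u{2L}<t\le\sqrt n,\qquad N(4Lt)\ge\frac{t^2}2,\qquad |S|\ge t^2\text{ for every light }S. \tag{A.6}$$

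The first two statements follow because a set attaining $k_*$ has average field between $u$ and $2Lt$.

*Step 2: the deformation.* Let $a(x)=\Lambda t/(t+\max(x,0))^2$. For $i\in V$ and $b\in[0,8Lt]$, set

$$\theta_{ij}=-\frac bn,\qquad\theta_{jl}=\frac{a(h_j)+a(h_l)}n\qquad(j,l\ne i).$$

The new field at $i$ is $h_i'=h_i-\frac bn\sum_{j\ne i}\tau_{ij}$. Let $F_{t,i,b}$ be the part of $F_t$ where $h_i\le4Lt$ and $h_i'\in[u-2\varepsilon,u-\varepsilon]$.

As $b$ grows, $h_i'$ decreases at a rate between $0.65$ and $1$. For each $i$ with $h_i\le4Lt$, the admissible values of $b$ therefore form an interval of length at least $\varepsilon$. By (A.6),

$$\int_0^{8Lt}\sum_i\mathbb P(F_{t,i,b})\,db\ge\frac{t^2\varepsilon}2\,\mathbb P(F_t). \tag{A.7}$$

*Step 3: the image of $F_{t,i,b}$.* Only edges at $i$ decrease, and their total loss is at most $\min(b,h_i)$. Every cut has the form $\kappa(S)$ or $\kappa(S\cup\{i\})$ with $i\notin S$ and $|S|\le n/2$.

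If $S$ is not light, then $\kappa(S)\ge u|S|/2\ge2|S|$, and this cut loses at most $b|S|/n\le|S|$. Also,

$$\kappa(S\cup\{i\})=h_i+\kappa(S)-2\sum_{j\in S}g_{ij}\ge h_i.$$

Both cuts therefore stay nonnegative.

If $S$ is light and $k=|S|$, then both cuts gain from the edges between $S$ and $V\setminus(S\cup\{i\})$. The function $a$ is convex and decreasing on $[0,\infty)$. By $\mathcal G$, Jensen's inequality and $k\ge t^2$, the gain is at least

$$0.15\sum_{j\in S}a(h_j)\ge0.15\,k\,a(L\sqrt k)\ge\frac{0.15\,\Lambda t}{(1+L)^2}.$$

Choose $\Lambda$ so that this is at least $8Lt\ge b$. The image then lies in $K$.

Each field other than $h_i$ falls by at most $b/n\le8L/\sqrt n$, which is less than $\varepsilon$ if $\Lambda'>8L$. So the image lies in $K_{u-2\varepsilon}$, and $i$ is its unique vertex of smallest field. For fixed $t$ and $b$, the images for different $i$ are disjoint.

*Step 4: the Jacobian.* Let $\Gamma$ be the vertex–edge incidence matrix, so that $\|\Gamma\|^2\le2n$. The matrix $\nabla\theta$ equals $n^{-1}\Gamma^\top\operatorname{diag}(a'(h_j))\Gamma$ with the rows of edges at $i$ set to zero. For large $u_0$ we have $|a'|\le2\Lambda/t^2\le1/8$. Lemma A.1 thus applies, and both $\sum_e|\partial_e\theta_e|$ and $2\|\nabla\theta\|_F^2$ are at most $\sum_j|a'(h_j)|$.

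On $F$ we have $N(x)\le\min(Dx^2,n)$. Consequently,

$$\sum_j|a'(h_j)|=6\Lambda t\int_0^\infty\frac{N(x)}{(t+x)^4}\,dx\le2\Lambda D,$$

$$\sum_e\theta_eg_e\le\frac1n\sum_ja(h_j)(h_j+1)\le\frac{\Lambda t}n\int_0^\infty\frac{N(x)}{(t+x)^2}\,dx\le\Lambda(D+1).$$

Also $|\theta|^2\le64L^2+2\Lambda^2$. The Jacobian is therefore bounded below by a positive constant independent of $\Lambda'$ and $u_0$.

*Step 5: counting.* Steps 3 and 4 give $\sum_i\mathbb P(F_{t,i,b})\le C\,\mathbb P(K_{u-2\varepsilon})$. By (A.7),

$$\mathbb P(F_t)\le\frac C{t\varepsilon}\,\mathbb P(K_{u-2\varepsilon}).$$

Summing over powers of two $t>u/(2L)$ gives $\mathbb P(F)\le(C/\Lambda')\mathbb P(K_{u-2\varepsilon})$. This proves (A.5) for large $\Lambda'$.

Each use of (A.5) lowers $u^2$ by at most $4\Lambda'$ and preserves the assumption on $Q(K_u)$. Iterating until $u<u_0$, we obtain

$$Q(K_u)\le\max\big\{8e^{-c_0n},\ 2^{-(u^2-u_0^2)/(4\Lambda')}\big\}\le Ce^{-cu^2}.\qquad∎$$

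*Proof of Theorem 4.2.* For $k\ge2D$, the lower estimate is Lemma A.2 with $u=0$ and $v=\sqrt{k/(2D)}$. For smaller $k$ it is trivial once $c$ is small.

For the upper estimate, let $x$ be a large constant, let $k\le n/x^2$, and put $u=x\sqrt k$. On $K\cap\mathcal G\cap R_u\cap\{h_{(k)}>u\}$, the set $T=\{i:h_i<u\}$ has fewer than $k$ elements. For each fixed $T$, take $\theta_e=2u|e\cap T|/n$.

Every field in $T$ rises by between $u$ and $4u$. The image therefore lies in $K_u\cap R_u$, with fields on $T$ at most $5u$. The log-Jacobian is at least $-4uh(T)/n-128ku^2/n\ge-132k$. Since $N(5u)\le25Dx^2k$, an image point arises from at most $(25eDx^2)^k$ sets $T$. By (A.2), Lemma A.2 and Proposition A.4,

$$Q(h_{(k)}>x\sqrt k)\le e^{-c_0n}+e^{-x^2k}+Ce^{132k}(25eDx^2)^ke^{-cx^2k}.$$

For large $x$, the right side is at most $e^{-k}$. ∎

## Appendix B. Penalty threshold analysis and proofs

Two lemmas transfer Theorem 4.2 from $Q$ to $Q^A$. Call a density on $[0,\infty)^d$ *admissible* if it is log-concave and nonincreasing in each coordinate.

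**Lemma B.1 (Two-set inequality).** *Let $x$ have an admissible density, and let $Y=\sum_k\lambda_kx_k$ with $\lambda_k\ge0$. For $y\in\mathbb R$ and $t,\sigma>0$,*

$$\Pr\Big(Y\ge y,\ \sum_k\lambda_k^2x_k^2\le\sigma^2\Big)\,\Pr(Y\le y-t)\le e^{-t^2/(16\sigma^2)}.$$

For example, let $\mu$ be uniform on a subset of $\Omega$ defined by inequalities $\kappa(S)\ge0$. Under $\mu$, the vector $(1-g_e)_e$ has an admissible density. For $X=\sum_e\lambda_eg_e$ with $0\le\lambda_e\le4/n$, we may take $\sigma^2=32$ and obtain

$$\mu(X\le y)\,\mu(X\ge y+t)\le e^{-t^2/512}. \tag{B.1}$$

**Lemma B.2 (Spacings).** *Let $\xi\in\mathbb R^r$ be bounded, with a permutation-invariant log-concave density. The spacings $d_k=\xi_{(k+1)}-\xi_{(k)}$ have an admissible joint density. For $1\le j\le k<r$,*

$$(1-k/r)^2\,\mathbb Ed_k^2\le\frac8{j^2}\big(\mathbb E[\xi_{(j+1)}-\xi_{(1)}]\big)^2.$$

Lemma B.1 follows Maurey's method [20] and is a two-set counterpart of Klartag's weighted Poincaré inequality on the orthant [21]. The proof of (4.2) perturbs the disorder in the spirit of Chatterjee [19].

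We use two standard facts [22]. Marginals of log-concave densities are log-concave. The Prékopa–Leindler inequality states that nonnegative functions satisfying $F(\frac{u+v}2)^2\ge F_1(u)F_2(v)$ for all $u,v$ obey $(\int F)^2\ge\int F_1\int F_2$.

*Proof of Lemma B.1.* Let $\varphi$ be the density of $x$. The vector $(\sqrt{x_k})_k$ has density $F(u)=2^d\varphi(u^2)\prod_ku_k$, with squares taken coordinatewise. Admissibility gives

$$\varphi\big((\tfrac{u+v}2)^2\big)^2\ge\varphi\big(\tfrac{u^2+v^2}2\big)^2\ge\varphi(u^2)\varphi(v^2).$$

Put $\delta_k=(u_k-v_k)/(u_k+v_k)$. Since $(u_k+v_k)^2/(4u_kv_k)=(1-\delta_k^2)^{-1}$,

$$F(\tfrac{u+v}2)^2\ge e^{|\delta|^2}F(u)F(v).$$

If $u^2$ lies in the first event of the lemma and $v^2$ in the second, then

$$t\le\sum_k\lambda_k(u_k^2-v_k^2)\le4\sum_k\lambda_ku_k^2|\delta_k|\le4\sigma|\delta|.$$

Thus $|\delta|^2\ge t^2/(16\sigma^2)$. Prékopa–Leindler, applied to the restrictions of $F$ to these events, completes the proof. ∎

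*Proof of Lemma B.2.* Let $\varphi$ be the density of $\xi$. The sorted vector has density $r!\varphi$ on the convex set $\mathcal W=\{x_1<\dots<x_r\}$. Its mean and spacings are linear coordinates on $\mathcal W$.

Decreasing one spacing at fixed mean gives a vector majorized by the original. By Rado's theorem [23], that vector is a convex combination of permutations of the original, so $\varphi$ does not decrease. Integrating out the mean proves admissibility.

For the moment bound, we may convolve $\varphi$ with a small isotropic Gaussian and then pass to the limit. Let $q_k$ be the density of $d_k$ at zero. This density is nonincreasing, so $\mathbb Ed_k\ge1/(2q_k)$. Log-concavity gives $\Pr(d_k>t)\le e^{-q_kt}$, so $\mathbb Ed_k^2\le2/q_k^2$.

Differentiating $\Pr(d_k>t)=r!\int_{\mathcal W}\varphi(x+t\mathbf 1_{\{k+1,\dots,r\}})\,dx$ at zero gives

$$q_k=\sum_{i>k}b_i,\qquad b_i=-r!\int_{\mathcal W}\partial_i\varphi.$$

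Symmetry and log-concavity imply $\partial_i\varphi\ge\partial_{i+1}\varphi$ on $\mathcal W$. The sequence $b_i$ is therefore nondecreasing, and so is its tail average $q_k/(r-k)$. For $j\le k$,

$$j\,\frac{1-k/r}{q_k}\le\sum_{l\le j}\frac{1-l/r}{q_l}\le2\,\mathbb E[\xi_{(j+1)}-\xi_{(1)}].$$

Combining this with $\mathbb Ed_k^2\le2/q_k^2$ proves the claim. ∎

*Proof of Theorem 4.1, upper bound.* Fix $m\ge2$ and a set $A$ of size $r=(n+m)/2$. Let $\xi=(h_i)_{i\in A}$, with spacings $d_k$. The linear map $g\mapsto\xi$ is surjective. The sets $K$ and $K^A$ are convex and invariant under permutations of $A$. Lemma B.2 therefore applies under both $Q$ and $Q^A$. Define

$$X=\frac1r\sum_{i\in A}h_i,\qquad Y=X-\xi_{(1)}=\sum_{k<r}(1-k/r)d_k,\qquad\Sigma=\sum_{k<r}(1-k/r)^2d_k^2.$$

*Estimates under $Q$.* Let $1\le j\le j_1=\lfloor cn\rfloor$, with $c$ small. The vertices with the $2j+2$ smallest fields form a uniform random subset, independent of the ordered values. Since $r\ge n/2$, at least $j+1$ of them lie in $A$ with probability at least $1/2$. Theorem 4.2 gives $Q(\xi_{(j+1)}\le C\sqrt j)\ge1/4$.

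The variable $\xi_{(j+1)}$ is nonnegative and log-concave. Hence $Q(\xi_{(j+1)}>xC\sqrt j)\le(3/4)^x$ for $x\ge1$, and its mean is $O(\sqrt j)$. Together with Lemma B.2, this gives

$$\mathbb E_Q\,\xi_{(1)}\le C,\qquad\mathbb E_Q\Sigma\le\sum_{k<r}\frac C{\min(k,j_1)}\le C\log n.$$

By Markov's inequality, there is a constant $C_1$ with $Q(\xi_{(1)}\le C_1,\ \Sigma\le C_1\log n)\ge3/4$. If $x_0$ is a median of $X$ under $Q$, then

$$Q(X\le x_0)\ge\tfrac12,\qquad Q(Y\ge x_0-C_1,\ \Sigma\le C_1\log n)\ge\tfrac14. \tag{B.2}$$

*Transfer to $Q^A$.* Since $K\subseteq K^A$, we have $Q^A\ge\pi Q$ as measures, where

$$\pi=\frac{\mathbb P(K)}{\mathbb P(K^A)}=2^{1-n}\binom nr\ge\frac{e^{-m^2/n}}n.$$

The last step is the usual entropy bound for binomial coefficients. Combine (B.2) with (B.1) for $X$, and with Lemma B.1 for the spacings. This gives

$$Q^A(X\ge x_0+t)\le\frac2\pi e^{-t^2/512},\qquad Q^A(Y\le x_0-C_1-t)\le\frac4\pi e^{-t^2/(16C_1\log n)}.$$

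Since $\xi_{(1)}=X-Y$,

$$Q^A\Big(\min_{i\in A}h_i\ge C_1+2t\Big)\le6n\exp\Big(\frac{m^2}n-\frac{ct^2}{\log n}\Big).$$

For $\rho\ge\max(1,C_1)$ we have $(4\rho-1)(m-1)\ge C_1+\rho m/2$. Taking $t=\rho m/4$ in (3.3) yields

$$P_{\rm fail}(\rho)\le6n\sum_{m\ge2}\exp\Big(\frac{m^2}n-\frac{c\rho^2m^2}{\log n}\Big).$$

When $\rho\ge C\log n$ with $C$ large, this proves (4.1). ∎

*Proof of Theorem 4.1, lower bound.* Fix $A$ of size $n/2+1$. Put $s_i=1$ on $A$ and $s_i=-1$ elsewhere, and write $s(S)=\sum_{i\in S}s_i$. Flipping $S$ balances this configuration exactly when $s(S)=1$. Define

$$F_t=K^A\cap\{\kappa(S)\ge t\text{ whenever }s(S)=1\}.$$

By (3.1), such a flip changes $\mathcal C_\rho$ by $\kappa(S)-(4\rho-1)$. Hence $P_{\rm fail}(\rho)\ge Q^A(F_{4\rho})$. We will deform a fixed fraction of $K^A$ into $F_{4\rho}$.

*The starting set.* The maximum of $f$ over balanced configurations is attained with $z_n=-1$ and $\sum_{i<n}z_i=1$. Negating the couplings at vertex $n$ exchanges this maximum with the maximum over $z_n=1$ and $\sum_{i<n}z_i=1$. The latter configurations have $M=2$. Thus $Q^A(F_0)\ge1/2$.

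Next remove two vertices from $A$ to obtain $A'$. Let $K'\supseteq K^A$ retain only the inequalities for sets $S$ that avoid those two vertices. As in (3.2),

$$\mathbb P(K')=\binom{n-2}{n/2-1}^{-1}\le4\,\mathbb P(K^A).$$

Under $\mathbb P(\cdot\mid K')$, the variables $h(A')/n$ and $h(V\setminus A)/n$ have the same law. By (B.1), each is within $t$ of their common median except with probability $4e^{-t^2/512}$. The two removed fields are each at most $n$. It follows that $Q^A(\sum_is_ih_i>C_2n)\le1/8$ for some constant $C_2$. Therefore

$$F=F_0\cap\mathcal G\cap\Big\{\sum_is_ih_i\le C_2n\Big\}\quad\text{satisfies}\quad Q^A(F)\ge\tfrac14.$$

*The deformation.* Let $T$ be the zero-diagonal matrix with entries $(\tau_{ij}-2/3)(s_i+s_j)$. On $\mathcal G$ we have $\|T\|\le2B\sqrt n$. Set

$$b_i=\frac7n\big(|(T\mathbf 1)_i|+2B\sqrt n\big),\qquad\theta_{ij}=\frac{6\rho}n(s_i+s_j+b_i+b_j).$$

The change in $\kappa(S)$ is

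$$\frac{6\rho}n\sum_{i\in S,\,j\notin S}\Big[\tfrac23(s_i+s_j)+T_{ij}+\tau_{ij}(b_i+b_j)\Big]. \tag{B.3}$$

Let $S_0$ be the smaller side of the cut. On $\mathcal G$, the middle terms sum to

$$\mathbf 1_{S_0}^\top T\mathbf 1-\mathbf 1_{S_0}^\top T\mathbf 1_{S_0}\ge-\frac n7\sum_{i\in S_0}b_i.$$

The last terms sum to at least $0.15n\sum_{i\in S_0}b_i$, which covers this loss. Finally,

$$\sum_{i\in S,\,j\notin S}(s_i+s_j)=s(S)(n-2|S|)+2|S|.$$

Thus (B.3) is nonnegative when $s(S)=0$, and at least $4\rho$ when $s(S)=1$. So $F$ is mapped into $F_{4\rho}$.

*The Jacobian.* Throughout $\Omega$ we have $|\theta_e|\le C\rho/n$. The entries of $\nabla\theta$ are $O(\rho/n^2)$ and vanish for disjoint edges. Hence

$$\|\nabla\theta\|\le C\rho/n,\qquad\|\nabla\theta\|_F^2\le C\rho^2/n,\qquad\sum_e|\partial_e\theta_e|\le C\rho.$$

Lemma A.1 therefore applies for $\rho\le cn$. On $F$, the Euclidean norms satisfy $|b|\le28B$ and $|h|\le Bn$. It follows that $|\theta|^2\le C\rho^2$ and

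$$\sum_e\theta_eg_e=\frac{6\rho}n\sum_i(s_i+b_i)h_i\le C\rho.$$

For $\rho\ge1$, the log-Jacobian is at least $-C\rho^2$. We conclude that $Q^A(F_{4\rho})\ge\frac14e^{-C\rho^2}$, which gives (4.2) after increasing $C$. ∎

*Proof of Corollary 4.3.* If $\rho$ is exact, the ground space is almost surely spanned by the basis states $\pm\mathbf z^\star$. Let $\mathbf y$ be the result of measuring $\psi$ in the computational basis. Then $\mathbf z^\top\mathsf Z\mathbf z=n-\mathbb E(\mathbf z^\top\mathbf y)^2$. If $\mathbf z$ differs from $\mathbf z^\star$ exactly on a nonempty proper subset $S$, then

$$(\mathbf z^{\star\top}\mathbf y)^2-(\mathbf z^\top\mathbf y)^2=4\Big(\sum_{i\in S}z_i^\star y_i\Big)\Big(\sum_{i\notin S}z_i^\star y_i\Big).$$

This is always at least $-4|S|(n-|S|)$, and it equals $4|S|(n-|S|)$ with probability greater than $1/2$. Its expectation is positive, so only $\pm\mathbf z^\star$ minimize the preconditioned objective. The probability bound is (4.1). ∎
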